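\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\EE{\mathbb E}\def\PP{\mathbb P}
\def\wh{\widehat}\def\wt{\widetilde}\def\eps{\varepsilon}
\def\A{\mathcal A}\def\J{\mathcal J}\def\K{\mathcal K}\def\M{\mathcal M}
\def\im{\operatorname{Im}}\def\re{\operatorname{Re}}
\def\dist{\operatorname{dist}}\def\rank{\operatorname{rank}}

\title{The limits of rank selection in high-dimensional multivariate regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the rank $r$ of the signal in a Gaussian multivariate response regression can be recovered, and how accurately it can be estimated when recovery is impossible. The number of responses $n$ and the rank $q$ of the design grow at arbitrary relative rates, and $r$ may be anything from bounded to nearly full.

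Exact recovery has a sharp threshold in the smallest nonzero singular value of the signal, given by an explicit function of $n$, $q$ and $r$. Below it no procedure is consistent. Above it the position of the last large gap in the scree plot is consistent, also when the noise variance is unknown and least squares fits the data perfectly.

Below the threshold, the minimax error over ranks at most $R$ is $R^{\omega+o(1)}$, where $\omega<1$ is a harmonic measure. If $R=o(n\wedge q)$ and the nonzero singular values are at least a fraction $\vartheta<1$ of the spectral detection threshold, then $\omega=1-(4/\pi)\arctan\vartheta$. Factors too weak to produce any outlying singular value can therefore be counted with vanishing relative error.

The lower bounds follow from a contiguity theorem for the singular values of noisy matrices of arbitrary rank, proved by coupling two singular value processes.
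\end{abstract}

\section{Introduction}

We study the estimation of the rank in the multivariate response regression model
\begin{equation}\label{model}
Y=XA+E .
\end{equation}
Here $Y$ is $m\times n$, the design $X$ is a fixed $m\times p$ matrix of rank $q$, the $p\times n$ matrix $A$ is unknown, and $E$ has independent $N(0,\sigma^2)$ entries. The target is $r=\rank(XA)$, which is the rank of $A$ when $q=p$. With $X=I$ this is the problem of counting the factors in a signal-plus-noise matrix. We write $d_j(C)$ for the $j$th largest singular value of $C$, and
\[
N=n\wedge q,\qquad M=n\vee q,\qquad c=\sqrt{N/M}.
\]

Tests for the rank in fixed dimension go back to Anderson (1951). In high dimension, Bunea, She and Wegkamp (2011) showed that their Rank Selection Criterion (RSC) finds $r$ once $d_r(XA)$ exceeds about $2\sigma(\sqrt n+\sqrt q)$. They examined the tightness of this condition for their own estimator, and left open the case of unknown $\sigma$ with $m=q$. Giraud (2011) treated that case for prediction, and Bing and Wegkamp (2019) treated it for rank selection. The latter again require a signal of order $\sigma(\sqrt n+\sqrt q)$, and restrict the admissible ranks when $m$ is small.

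Sharp results are available when $r$ is fixed. A singular value of the signal then creates an outlier if it exceeds $\sigma(nq)^{1/4}$ (Baik, Ben Arous and P\'ech\'e, 2005; Benaych-Georges and Nadakuditi, 2012). Outliers can be counted by thresholds or by gaps (Kritchman and Nadler, 2009; Onatski, 2010; Passemier and Yao, 2012). Weaker signals are contiguous to pure noise (Onatski, Moreira and Hallin, 2013; Johnstone and Onatski, 2020). Jung, Chung and Lee (2023) estimate a fixed number of weak spikes of a common strength. Th\'epaut and Verzelen (2021) allow arbitrary rank, but estimate Schatten norms and smooth surrogates of the rank.

When $r$ is proportional to $N$, the limiting spectrum and its gaps are well understood; see Dozier and Silverstein (2007), Loubaton and Vallet (2011) and Capitaine (2014). Forner et al.\ (2025) compute when a gap opens for a signal whose nonzero singular values are all equal. These results describe the scree plot. They do not say whether some other statistic recovers the rank when the plot shows no gap, or how close one can get. To our knowledge both questions were open. We answer them here.

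In Section 2 we show that the threshold for exact recovery is $d_r(XA)=\sigma\theta_r$, where
\begin{equation}\label{theta}
\theta_r^2=\inf_{u>0}\,(1+u)\Big\{r(1+u)+\frac1u\sqrt{(n-r+ru^2)(q-r+ru^2)}\Big\}.
\end{equation}
Theorem \ref{upper} shows that a gap criterion succeeds above $(1+\eps)\sigma\theta_r$. Theorem \ref{lower} shows that every estimator fails at $(1-\eps)\sigma\theta_r$. There is no condition on $X$, on $n/q$ or on the largest singular value of the signal.

In Section 3 we find the minimax error below the threshold. Suppose, for instance, that $r\le R$ with $R\to\infty$ and $R=o(N)$, and that $d_r(XA)\ge\vartheta\sigma(nq)^{1/4}$ for a fixed $\vartheta\in(0,1)$. Then the best possible error in estimating $r$ is
\begin{equation}\label{arctan}
R^{\,1-\frac4\pi\arctan\vartheta+o(1)} .
\end{equation}
For general $R$, Theorems \ref{est} and \ref{estlower} identify the exponent near every limiting signal spectrum as a hitting probability of planar Brownian motion.

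The main difficulty lies in the lower bounds. For large $r$ both competing hypotheses are far from pure noise, and the usual second moment computation against a product measure is not available. We instead add the noise gradually and couple the two resulting singular value processes. They come within a bounded Euclidean distance of each other before all the noise is spent, and the remaining noise hides the difference.

Section 4 compares the results with those for the RSC. Appendices A--C contain the random matrix estimates and the coupling argument. All limits are taken as $N\to\infty$, along arbitrary sequences of models.

\section{The last gap criterion}

\subsection{Methodology}

Let $P$ be the projection onto the column space of $X$, and put $d_j=d_j(PY)$ for $j\le N$. Fix $\alpha\in(0,1/2)$ and let $\alpha_k=\alpha/\{(N-k)(N-k+1)\}$, so that $\sum_{k<N}\alpha_k\le\alpha$. We estimate $r$ by
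\begin{equation}\label{rhat}
\wh r=\max\Big\{1\le k<N:\ d_k-d_{k+1}>2\bar\sigma_k\sqrt{\log(1/\alpha_k)}\Big\},\qquad\max\emptyset=0 .
\end{equation}
The scale $\bar\sigma_k$ is chosen as follows.
\begin{enumerate}
\item[(i)] If $\sigma$ is known, $\bar\sigma_k=\sigma$.
\item[(ii)] If $\sigma$ is unknown and $m>q$, $\bar\sigma_k^2$ is $\|Y-PY\|_F^2$ divided by the lower $\alpha$-quantile of $\chi^2_{n(m-q)}$.
\item[(iii)] If $\sigma$ is unknown and $m=q$, $\bar\sigma_k=e\sqrt M\,d_{k+1}\,\alpha_k^{-1/(M-k)}/(M-k)$.
\end{enumerate}
This is a version of the scree test of Cattell (1966), in the form used by Onatski (2010). The calibration in (\ref{rhat}) permits a search over all $k<N$.

We use the following reduction throughout. If the columns of $U$ are an orthonormal basis of the column space of $X$, then $U'Y/\sigma$, transposed if necessary, is an $N\times M$ matrix $\Theta+B_1$, where $B_1$ has independent standard normal entries. Its singular values are $d_j/\sigma$. As $A$ varies, $\Theta$ ranges over all $N\times M$ matrices, and $d_j(\Theta)=d_j(XA)/\sigma$. The residual $Y-PY$ is independent of $B_1$, with a law free of $A$. In the proofs we take $\sigma=1$.

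\begin{prop}\label{over}
For all $m,n,p,X,A$ and $\sigma$, we have $\PP\{\wh r>r\}\le2\alpha$.
\end{prop}

\begin{proof}
By Lemma \ref{gaps}(a) in Appendix B, $\PP\{d_k-d_{k+1}>2\sqrt{\log(1/\alpha_k)}\}\le\alpha_k$ for $r<k<N$. It remains to show that $\PP\{\min_k\bar\sigma_k<1\}\le\alpha$, which is clear in cases (i) and (ii).

In case (iii), Lemma \ref{gaps}(b) and interlacing show that $d_{k+1}$ is stochastically larger than the least singular value of a $(k+1)\times M$ standard Gaussian matrix. The latter is below $v(M-k)/(e\sqrt M)$ with probability at most $v^{M-k}$ (Chen and Dongarra, 2005; see Halko, Martinsson and Tropp, 2011, Proposition A.3). Hence $\PP\{\bar\sigma_k<1\}\le\alpha_k$.
\end{proof}

\subsection{Consistent rank estimation}

We normalize the signal and sample spectra by
\[
a_j=\frac{d_j^2(XA)}{\sigma^2\sqrt{nq}},\qquad x_j=\frac{d_j^2/\sigma^2-(M-N)}{\sqrt{nq}},\qquad \mu_A=\frac1N\sum_{j\le N}\delta_{a_j}.
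\]
For $\kappa>0$, let $\M_\kappa$ be the weakly compact set of probability measures on $\{0\}\cup[\kappa,\infty]$. Mass at $\infty$ contributes nothing to the integrals below. For $\mu\in\M_\kappa$, $c\in[0,1]$ and $w\in\CC$, put
\[
I_0=\int\frac{d\mu(a)}{|w-a|^2},\qquad I_1=\int\frac{a\,d\mu(a)}{|w-a|^2},\qquad I_2=\sqrt{I_0\,(1-c^2+c^2|w|^2I_0)},
\]
and define
\begin{equation}\label{Psi}
\Psi_\mu(w)=cI_1+I_2,\qquad \Omega_\mu=\{w\in\CC:\ \Psi_\mu(w)>1\},
\end{equation}
with $\Psi_\mu=\infty$ where $I_0=\infty$. When $\mu$ is a limit of measures $\mu_A$, the parameter $c$ is understood to take its limiting value. The set $\Omega_\mu$ is open by Lemma \ref{psi}. For $\mu=\delta_0$ we have $\Psi_\mu(w)=1/|w|$, and $\Omega_\mu$ is the unit disc. The substitution $v=u/(1+u)$ shows that
\begin{equation}\label{tau}
\theta_r^2=\sqrt{nq}\;\tau(c,r/N),\qquad\text{where}\quad\tau(c,\rho)=\inf_{0<v<1}\Psi_{(1-\rho)\delta_0+\rho\delta_1}(v).
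\end{equation}
By Lemma \ref{psi}, $\tau$ is continuous and positive on $[0,1]^2$.

\begin{thm}\label{upper}
Let $r<N$, $\alpha\to0$ and $\log(1/\alpha)=o(N)$. In case (iii), assume also that $\log(1/\alpha)=o(M-r)$. Then $\PP\{\wh r=r\}\to1$ under either of the following conditions.
\begin{enumerate}
\item[(a)] $r=0$, or $d_r(XA)\ge(1+\eps)\sigma\theta_r$ for a fixed $\eps>0$.
\item[(b)] $c$ converges, $\mu_A\to\mu$ in $\M_\kappa$, and $\Psi_\mu(w)<1$ for some $w\in(0,\kappa)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{over} it suffices to show that $k=r\ge1$ satisfies the inequality in (\ref{rhat}).

Assume (b). There are $0<w_1<w_2<\kappa$ and $\delta>0$ such that $\Psi_{\mu_A}\le1-\delta$ on $[w_1,w_2]$ for large $N$. By Lemma \ref{phi}, the map $\Phi_1$ of Appendix A satisfies $\Phi_1(w_2)-\Phi_1(w_1)\ge\delta^2(w_2-w_1)$. Apply Lemma \ref{char}(b) at $w_1$ and $w_2$, with $L$ a large constant. With probability tending to one, $x_r-x_{r+1}$ is bounded below by a positive constant and $x_{r+1}$ is bounded above. Thus $d_r^2-d_{r+1}^2\gtrsim\sqrt{NM}$ and $d_{r+1}\lesssim\sqrt M$, which give $d_r-d_{r+1}\gtrsim\sqrt N$.

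We now check that $\bar\sigma_r^2\log(1/\alpha_r)=o_P(N)$. In cases (i) and (ii), $\bar\sigma_r\to1$ in probability, since $n(m-q)\ge N$ in case (ii). In case (iii), rotate $\Theta$ so that its last $N-r$ rows vanish, and restrict $\Theta+B_1$ to the kernel of its first $r$ rows. By the min-max principle, $d_{r+1}$ is at most the norm of an $(N-r)\times(M-r)$ standard Gaussian matrix. Therefore
\[
\bar\sigma_r^2=O_P\Big(\frac{M}{M-r}\Big)=O_P\Big(1+\frac N{M-r}\Big),\qquad\log(1/\alpha_r)=o\big(N\wedge(M-r)\big),
\]
as required.

Under (a), pass to a subsequence along which $c$ converges, $r/N\to\rho$ and $\mu_A\to\mu$. Let $\kappa$ be $1+\eps$ times the limit of $\tau$. Then $\mu_A\in\M_\kappa$ eventually. For $0<w<\kappa\le a$, the integrands of $I_0$ and $I_1$ decrease in $a$. Hence
$\Psi_\mu(\kappa v)\le\kappa^{-1}\Psi_{(1-\rho)\delta_0+\rho\delta_1}(v)$ for $0<v<1$, and (b) holds.
\end{proof}

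{\sc Remark.} The condition in case (iii) can be met as soon as $(n-r)(q-r)\to\infty$, that is, as soon as the true model leaves a growing number of residual degrees of freedom. The choice $\alpha=1/N$ covers cases (i) and (ii), and case (iii) when $M-r\gg\log N$.

\subsection{Optimality of the threshold}

Let $g_\mu(w)=\int(w-a)^{-1}d\mu(a)$. The next result says that the data cannot separate two spectra whose transforms agree to order $1/N$ outside $\Omega_\mu$, however different they are inside. It is proved in Appendix C.

\begin{prop}\label{contig}
Let $c$ converge. Let $\mu_N,\wt\mu_N\in\M_\kappa$ be two sequences of signal spectra with a common limit $\mu$, supported on a finite subset of $[0,\infty)$. Suppose that there are compact sets $\J\subset\K\subset\Omega_\mu$ with the following properties.
\begin{enumerate}
\item[(a)] $\J$ is a finite union of disjoint closed real intervals, possibly points. It contains $0$ and carries $\mu_N$ and $\wt\mu_N$, and each interval has the same mass under both.
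\item[(b)] $N|g_{\mu_N}-g_{\wt\mu_N}|$ is bounded, uniformly in $N$, outside each neighborhood of $\K$.
\end{enumerate}
Then the two laws of $(d_1,\dots,d_N)$ are mutually contiguous.
\end{prop}

To apply it, we give $\Theta$ prescribed singular values and independent Haar distributed left and right singular vectors. The conditional law of $Y$ given $(d_1,\dots,d_N)$ then does not depend on the prescribed values. Contiguity therefore passes to the mixture laws of $Y$.

\begin{thm}\label{lower}
Let $\sigma$ be known, $1\le r\le N$ and $0<\eps<1$. Let $\A$ be the set of $A$ such that $XA$ has rank $r-1$ or $r$ and all its nonzero singular values equal $(1-\eps)\sigma\theta_r$. Then
\[
\liminf_{N\to\infty}\ \inf_{\check r}\ \sup_{A\in\A}\PP\{\check r\ne\rank(XA)\}>0,
\]
where the infimum is over all estimators.
\end{thm}

\begin{proof}
Suppose that the error of some estimator tends to zero along a subsequence. We may assume that $c$ converges, $r/N\to\rho$ and $\kappa_N=(1-\eps)^2\tau(c,r/N)\to\kappa>0$. Both spectra lie in $\M_{\kappa/2}$ and converge to $\mu=(1-\rho)\delta_0+\rho\delta_\kappa$. By (\ref{tau}), $\Psi_\mu\ge(1-\eps)^{-2}$ on $(0,\kappa)$. The same holds at the endpoints, where $\Psi_\mu$ is continuous or infinite. Hence $[0,b]\subset\Omega_\mu$ for some $b>\kappa$. Since
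\[
N(g_{\mu_N}-g_{\wt\mu_N})(w)=\frac1{w-\kappa_N}-\frac1w,
\]
Proposition \ref{contig} applies with $\J=\K=[0,b]$. The event $\{\check r=r\}$ contradicts contiguity.
\end{proof}

{\sc Remark.} By the continuity of $\tau$, $\theta_{r-1}/\theta_r\to1$, so Theorems \ref{upper} and \ref{lower} match. If $r=o(N)$, then $\theta_r\sim(nq)^{1/4}$. The threshold is not monotone in $r$. For $n=q$ it is asymptotic to $\sqrt n$ both when $r/n\to0$ and when $r/n\to1$, and is about $1.73\sqrt n$ when $r=n/2$.

\section{Rank estimation below the threshold}

In this section $\sigma$ is known, $\kappa>0$ is fixed and $c$ converges. Let $R\le N$ satisfy $R\to\infty$ and $R/N\to\rho\in[0,1]$. The parameter space is
\[
\A(\kappa,R)=\{A:\ \rank(XA)\le R\ \text{ and every nonzero $a_j$ is at least }\kappa\}.
\]
For $\mu\in\M_\kappa$, define the harmonic measure
\begin{equation}\label{omega}
\omega(\mu)=\PP\{\text{planar Brownian motion from $0$ hits $[\kappa,\infty)$ strictly before leaving }\Omega_\mu\},
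\end{equation}
with $\omega(\mu)=0$ if $0\notin\Omega_\mu$.

We need one geometric fact. Suppose that $0\in\Omega_\mu$, and let $\Omega^0$ be the component containing $0$. Let $b_0\le\infty$ be the first positive point outside $\Omega_\mu$. If $b_0<\infty$, Lemma \ref{psi}(b) shows that the parabola $\{(\sqrt{b_0}+iy)^2:y\in\RR\}$ avoids $\Omega_\mu$. It separates $0$ from $(b_0,\infty)$. Thus
\begin{equation}\label{parab}
\Omega^0\cap[0,\infty)=[0,b_0),\qquad\partial\Omega^0\cap[0,\infty)\subset\{b_0\}.
\end{equation}

\subsection{Methodology}

Following an idea of El Karoui (2008), we fit a signal spectrum to the equation that links it to the sample spectrum. For $\zeta$ in the upper half-plane $\CC^+$, put
\[
G(\zeta)=\frac1N\sum_j\frac1{\zeta-x_j},\qquad\xi=c\zeta+1-c^2,\qquad\wh w(\zeta)=(1-cG)(\zeta-\xi G).
\]
For a positive measure $\nu$ on $[\kappa,\infty)$ of total mass $k$, define
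\[
e_\nu(\zeta)=NG-(1-cG)\Big\{\frac{N-k}{\wh w}+\int\frac{d\nu(a)}{\wh w-a}\Big\},\qquad
\Delta(\nu)=\iint_{\CC^+}|e_\nu(\zeta)|\,e^{-|\zeta|-1/\im\zeta}\,d^2\zeta .
\]
Our estimator $\wt r$ is the least $k\in\{0,\dots,N\}$ for which some $\nu$ of mass $k$ has $\Delta(\nu)<\log R$. We set $\wt r=N$ if there is none. For each $k$ this is a convex feasibility problem in $\nu$.

\subsection{Error bounds}

\begin{thm}\label{est}
Let $A\in\A(\kappa,R)$ and $\mu_A\to\mu$. Then, for every $\eps>0$,
\[
\PP\{r-R^{\omega(\mu)+\eps}\le\wt r\le r\}\to1 .
\]
\end{thm}

\begin{proof}
We first show that the true measure $\nu_0=\sum_{j\le r}\delta_{a_j}$ is feasible. Write $\eta=\im\zeta$ and $L=2+|\zeta|+1/\eta$. We have $\im G<0$, and $\im(\xi G)\le0$ because $cx_j+1-c^2=d_j^2/M\ge0$. Hence, for $a\ge0$,
\[
\Big|\frac{1-cG}{\wh w-a}\Big|=\Big|\zeta-\xi G-\frac a{1-cG}\Big|^{-1}\le\frac1\eta .
\]
So each $e_\nu$ is analytic, and $|e_{\nu_0}|\le2N/\eta$. Viewed as a function of the value $G$, the ratio $e_{\nu_0}/N$ vanishes at the deterministic value $G_1^\circ(\zeta)$ of Appendix A, by (\ref{inverse}). At that value $\im\wh w\ge\eta$, so the ratio is $L^C$-Lipschitz within distance $L^{-C}$ of it. Together these bounds give $|e_{\nu_0}|\le L^{C'}N|G-G_1^\circ|$ in all cases. Lemma \ref{char}(a) now yields $\EE\Delta(\nu_0)=O(1)$.

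With probability tending to one, therefore, $\wt r\le r$, and there is a $\wt\nu$ of mass $\wt r$ with $\Delta(\wt\nu)+\Delta(\nu_0)<2\log R$. The function
\[
H(w)=r-\wt r+w\int\frac{d(\wt\nu-\nu_0)(a)}{w-a}
\]
is analytic off $[\kappa,\infty)$, has $H(0)=r-\wt r$, and satisfies
\begin{equation}\label{Hbound}
H(\bar w)=\overline{H(w)},\qquad|H(w)|\le R\,\{1+2|w|/\dist(w,[\kappa,\infty))\}.
\end{equation}
Moreover $e_{\nu_0}-e_{\wt\nu}=(1-cG)H(\wh w)/\wh w$. By the mean value property, this is $O(\log R)$ on compact subsets of $\CC^+$.

Let $\mathcal C$ be a compact subset of $D=\{w\in\CC^+:\Psi_\mu(w)<1\}$. For large $N$, the map $\Phi_1$ built from $\mu_A$ sends a fixed neighborhood of $\mathcal C$ into a fixed compact subset of $\CC^+$, by (\ref{imphi}). Lemma \ref{char}(a) and Cauchy's formula show that, uniformly on this neighborhood,
\[
\wh w(\Phi_1(w))=w+o_P(1),\qquad 1-cG(\Phi_1(w))=\{1+cg_{\mu_A}(w)\}^{-1}+o_P(1).
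\]
By Rouch\'e's theorem the image of $\wh w\circ\Phi_1$ covers $\mathcal C$. Thus $\sup_{\mathcal C}|H|\lesssim\log R$ with probability tending to one.

It remains to prove a deterministic claim. Given $\eps\in(0,1)$, there is a compact $\mathcal C\subset D$ such that, for large $R$, every $H$ analytic off $[\kappa,\infty)$ with (\ref{Hbound}) and $\sup_{\mathcal C}|H|\le R^{\eps/2}$ satisfies $|H(0)|\le R^{\omega(\mu)+\eps}$.

If not, take counterexamples $H_j$ with $R_j\to\infty$ and with $\mathcal C_j$ exhausting $D$. Let $v$ be the upper semicontinuous regularization of $\limsup_j\log|H_j|/\log R_j$. It is subharmonic off $[\kappa,\infty)$ (Ransford, 1995, Theorem 3.4.3). We have $v\le1$, $v(0)\ge\omega(\mu)+\eps$, and $v\le\eps/2$ on $D$ and on its mirror image. The set $D$ is connected by Lemma \ref{phi}, and is therefore non-thin at every point of its closure (Ransford, Theorem 3.8.3). By Lemma \ref{psi}(b), the closures of $D$ and its mirror image cover $\CC\setminus\Omega_\mu$. Hence $v\le\eps/2$ outside $\Omega_\mu\cup[\kappa,\infty)$.

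If $0\notin\Omega_\mu$, this is already a contradiction. Otherwise, apply the two-constants theorem (Ransford, Theorem 4.3.7) in the component of $\Omega_\mu\setminus[\kappa,\infty)$ containing $0$. By (\ref{parab}), the part of its boundary in $[\kappa,\infty)$ has harmonic measure $\omega(\mu)$ at $0$. We obtain $v(0)\le\omega(\mu)+\eps/2$, again a contradiction.
\end{proof}

The exponent cannot be improved, even if the limiting spectrum is known.

\begin{thm}\label{estlower}
Let $\mu\in\M_\kappa$ with $\mu\{0\}\ge1-\rho$, let $0<\eps<\omega(\mu)$, and let $V$ be an open neighborhood of $\mu$ in $\M_\kappa$. Then
\[
\sup_{\check r}\ \inf_{A\in\A(\kappa,R),\ \mu_A\in V}\PP\{|\check r-r|\le R^{\omega(\mu)-\eps}\}\to0 .
\]
\end{thm}

\begin{proof}
Write $\omega=\omega(\mu)$. Exhausting $\Omega^0$, choose a bounded domain $\Omega'\ni0$, symmetric about $\RR$ and with closure in $\Omega^0$, for which the probability in (\ref{omega}) is $\omega'>\omega-\eps/2$. By (\ref{parab}) there is a $b$ such that $\overline{\Omega'}\cap[0,\infty)\subset[0,b]\subset\Omega_\mu$. Put $\K_0=\overline{\Omega'}\cup[0,b]$. By Lemma \ref{psi}(a) there is a $\mu'\in V$, supported on a finite subset of $[0,\infty)$, with $\mu'\{0\}=\mu\{0\}$ and $\K_0\subset\Omega_{\mu'}$.

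Let $Q=R^{\omega-\eps/2}$, so that $Q^{1/\omega'}=o(R)$. For $f$ analytic near $\K_0$, the two-constants theorem gives
\[
Q|f(0)|\le\Big(\sup_{\overline{\Omega'}}|f|\Big)^{1-\omega'}\Big(Q^{1/\omega'}\sup_{[\kappa,b]}|f|\Big)^{\omega'}
\le\max\Big(\sup_{\overline{\Omega'}}|f|,\ Q^{1/\omega'}\sup_{[\kappa,b]}|f|\Big).
\]
By the Hahn--Banach and Riesz theorems, $Qf(0)=\int f\,d\chi+\int f\,d\nu$ for complex measures $\chi$ on $\overline{\Omega'}$ and $\nu$ on $[\kappa,b]$, of total variation at most $1$ and $Q^{1/\omega'}$ respectively. Taking $f=1$ and $f=1/(w-\cdot)$, we find
\begin{equation}\label{dual}
|\nu[\kappa,b]-Q|\le1,\qquad\Big|\frac Qw-\int\frac{d\nu(a)}{w-a}\Big|\le\frac1{\dist(w,\K_0)}\quad(w\notin\K_0).
\end{equation}
By symmetry these bounds also hold for the real part of $\nu$. We may thus assume that $\nu=\nu^+-\nu^-$ is real.

For $\lambda\in[0,1]$, round the distribution function of the positive measure $\nu^-+\lambda\nu$ down to integers. This gives a list of at most $Q^{1/\omega'}$ points of $[\kappa,b]$. Add to it a list, the same for all $\lambda$, of at most $R-Q^{1/\omega'}$ points placed at the nonzero atoms of $\mu'$, with limiting proportions given by $\mu'$. This is possible since $1-\mu'\{0\}\le\rho$. Complete the list with zeros to a spectrum $\mu_\lambda$ of $N$ points, of rank $r_\lambda\le R$.

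Uniformly in $\lambda$, we have $\mu_\lambda\to\mu'$ and $r_\lambda=r_0+\lambda Q+O(1)$. Integrating the rounding error by parts, we also have
\[
N(g_{\mu_\lambda}-g_{\mu_0})(w)=\lambda\Big\{\int\frac{d\nu(a)}{w-a}-\frac Qw\Big\}+O(1)=O(1)
\]
outside each neighborhood of $\K_0$, by (\ref{dual}). Let $\J$ be the union of $[0,b]$ and the atoms of $\mu'$, and let $\K=\K_0\cup\J$. By Proposition \ref{contig}, the mixture laws $\PP_{\lambda_N}$ and $\PP_0$ are contiguous for every sequence $\lambda_N$.

Let $\lambda$ run over $\lfloor R^{\eps/4}\rfloor$ equally spaced values in $[0,1]$. For any estimator, the events $\{|\check r-r_\lambda|\le R^{\omega-\eps}\}$ are disjoint when $N$ is large. Let $\lambda_N$ index the one of least $\PP_0$-probability. That probability tends to zero, and hence so does its $\PP_{\lambda_N}$-probability.
\end{proof}

\begin{cor}\label{global}
Let $\omega^*=\sup\{\omega(\mu):\mu\in\M_\kappa,\ \mu\{0\}\ge1-\rho\}$. For every $\eps>0$,
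\[
\inf_{\A(\kappa,R)}\PP\{|\wt r-r|\le R^{\omega^*+\eps}\}\to1,
\qquad\text{and, if }\eps<\omega^*,\quad
\sup_{\check r}\inf_{\A(\kappa,R)}\PP\{|\check r-r|\le R^{\omega^*-\eps}\}\to0 .
\]
We always have $\omega^*<1$, and $\omega^*>0$ if $\kappa<\tau(c,\rho)$. If $\rho=0$ and $\kappa<1$, then
\[
\omega^*=1-\frac4\pi\arctan\sqrt\kappa .
\]
\end{cor}

\begin{proof}
The two limits follow from Theorems \ref{est} and \ref{estlower} and the compactness of $\M_\kappa$. Since $\Psi_\mu(-x)\le2/x$ for $x>0$, no $\Omega_\mu$ meets $(-\infty,-2]$, and so $\omega^*<1$. If $\kappa<\tau(c,\rho)$ and $\mu=(1-\rho)\delta_0+\rho\delta_\kappa$, then $\Omega_\mu$ contains a neighborhood of $[0,\kappa]$, and $\omega(\mu)>0$.

If $\rho=0$, then $\mu=\delta_0$, and $\omega^*$ is the harmonic measure at $0$ of the slit $[\kappa,1)$ in the unit disc. The map $w\mapsto\sqrt{(w-\kappa)/(1-\kappa w)}$ takes the slit disc to the upper half-disc, the slit to the diameter, and $0$ to $i\sqrt\kappa$. The harmonic measure of the diameter at $iy$ is $1-(4/\pi)\arctan y$.
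\end{proof}

{\sc Remarks.} (i) The last formula is (\ref{arctan}), with $\kappa=\vartheta^2$. At $\vartheta=\sqrt2-1$, for example, the minimax error is $R^{1/2+o(1)}$.

(ii) For growing rank the transition is abrupt at each limiting spectrum. If $\Psi_\mu<1$ somewhere in $(0,\kappa)$, Theorem \ref{upper}(b) recovers $r$ exactly. If $\Psi_\mu>1$ on $[0,\kappa]$, then $\omega(\mu)>0$, and every estimator is off by a power of $R$ at some nearby signal, with probability tending to one.

(iii) Duality and interpolation inequalities for analytic functions were used in a similar way, for discrete distributions, by Polyanskiy, Suresh and Wu (2017). Our problem is a matrix analogue of support size estimation (Wu and Yang, 2019).

\section{Comparison with the Rank Selection Criterion}

The RSC counts the $d_j$ above $(1+\eps)\sigma(\sqrt n+\sqrt q)$, and its consistency was proved when $d_r(XA)$ exceeds twice this level. Taking $u=1$ in (\ref{theta}) gives $\theta_r^2\le6\sqrt{nq}$, whereas $4(\sqrt n+\sqrt q)^2\ge16\sqrt{nq}$. That sufficient condition thus exceeds the true threshold by a factor of at least $1.6$ for every rank, and by an unbounded factor when $M/N\to\infty$.

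The difference is larger below the threshold. Suppose that $r=R\to\infty$, $r=o(N)$, and all nonzero $a_j$ lie in $[\kappa,1]$. Then $\Phi_1(w)=w+1/w+2c+o(1)$ for $w>1$, and Lemma \ref{char}(b) gives $d_1\le(1+o_P(1))\sigma(\sqrt n+\sqrt q)$. The RSC selects rank zero with probability tending to one, while $\wt r/r\to1$ in probability.

The guarantees for the RSC extend to subGaussian errors, whereas our proofs use normality throughout. We also do not describe the critical window around $\theta_r$, or the factor $R^{o(1)}$ in Section 3.

\appendix

\section{The deterministic map}

\begin{lemma}\label{psi}
(a) $\Psi_\mu(w)$ is lower semicontinuous in $(w,c,\mu)\in\CC\times[0,1]\times\M_\kappa$, and continuous where $w\notin\{0\}\cup[\kappa,\infty)$.

(b) If $\mu\ne\delta_\infty$ and $x\in\RR$, then $y\mapsto\Psi_\mu((x+iy)^2)$ decreases strictly on $(0,\infty)$, from $\Psi_\mu(x^2)$ to $0$.

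(c) $\tau$ is continuous and positive on $[0,1]^2$.
\end{lemma}

\begin{proof}
(a) The continuity is clear. Replacing $|w-a|^2$ by $|w-a|^2+\delta$ gives continuous functions which increase to $\Psi_\mu$ as $\delta\downarrow0$, except possibly at $w=0$ when $\mu\{0\}>0$. At such a point use the bound $\Psi_\mu(w)\ge\mu\{0\}/|w|$.

(b) With $w=z^2$ and $z=x+iy$, we have
\[
\Psi_\mu(w)=\frac c2\int\Big(\frac1{|z-\sqrt a|^2}+\frac1{|z+\sqrt a|^2}\Big)d\mu(a)
+\frac{1-c^2}{c|w|+\sqrt{c^2|w|^2+(1-c^2)/I_0}} .
\]
Indeed, the two terms are $c(I_1+|w|I_0)$ and $I_2-c|w|I_0$. As $y$ increases, so do $|z\pm\sqrt a|$, $|w|$ and $1/I_0$. The limits follow by monotone convergence and the bound in (a).

(c) As an infimum of continuous functions, $\tau$ is upper semicontinuous. At $v=0$ and $v=1$ the function in (\ref{tau}) is continuous or infinite. So $\tau$ is also its minimum over $[0,1]$, which is positive and lower semicontinuous by (a).
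\end{proof}

Drop the index $\mu$. For $t\in[0,1]$, put
\[
\Phi_t(w)=w\{1+ctg(w)\}^2+(1-c^2)t^2g(w),\qquad D_t=\{w\in\CC^+:t\Psi(w)<1\}.
\]
This is the map of Dozier and Silverstein (2007), scaled so as to remain nondegenerate as $c\to0$. The case $c=0$ of the next lemma is due to Biane (1997).

\begin{lemma}\label{phi}
For $w\in\CC^+$,
\begin{equation}\label{imphi}
\frac{\im\Phi_t(w)}{\im w}=(1-ctI_1)^2-t^2I_2^2=(1-t\Psi)(1-t\Psi+2tI_2).
\end{equation}
For real $w$ off the support of $\mu$, the right side equals $\Phi_t'(w)$. In both cases $|1+ctg|\ge1-t\Psi$.

The map $\Phi_t:D_t\to\CC^+$ is a conformal bijection. If $\eta=\im\zeta>0$ and $L=2+|\zeta|+1/\eta$, its inverse $W=W_t(\zeta)$ satisfies
\begin{equation}\label{Wbound}
\im W\ge\eta,\qquad|1+ctg(W)|\ge\frac1{4L},\qquad|W|\le16L^3,\qquad1-t\Psi(W)\ge\frac1{32L^4}.
\end{equation}
\end{lemma}

\begin{proof}
We have $g=\bar wI_0-I_1$. The imaginary parts of $g$, $wg$ and $wg^2$ are therefore $\im w$ times $-I_0$, $-I_1$ and $I_1^2-|w|^2I_0^2$. This gives (\ref{imphi}), and the real case follows by a limit. Also $c|g|\le c|w|I_0+cI_1\le\Psi$.

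On $D_t$ the ratio (\ref{imphi}) is positive and at most $\min\{1,2(1-t\Psi)\}$. Let $W\in D_t$ be any preimage of $\zeta$. Then $\im W\ge\eta$ and $|g|\le1/\eta$. If $ct|g|>1/2$, then $|1+ctg|\ge ctI_0\eta\ge ct|g|^2\eta\ge\eta/4$. Otherwise $|1+ctg|\ge1/2$. This proves the second bound in (\ref{Wbound}), and the other two follow.

These bounds show that $\Phi_t:D_t\to\CC^+$ is proper. For large $y$, every preimage of $iy$ is $iy+O(1)$. The disc $|w-iy|\le y/2$ lies in $D_t$, and $\Phi_t(w)-w=O(1)$ on it. By Rouch\'e's theorem the degree is one.
\end{proof}

Define $\xi_t(\zeta)=c\zeta+(1-c^2)t$ and $G_t^\circ=g(W_t)/\{1+ctg(W_t)\}$. If $\zeta=\Phi_t(w)$ and $G=g(w)/\{1+ctg(w)\}$, direct substitution gives
\begin{equation}\label{inverse}
g(w)=\frac G{1-ctG},\qquad w=(1-ctG)\{\zeta-t\,\xi_t(\zeta)G\},\qquad\partial_t\Phi_t(w)=2\xi_t(\zeta)G .
\end{equation}

\section{The singular value process}

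Let $B_t$ be an $N\times M$ matrix of independent Brownian motions, and let $s_1(t)\ge\dots\ge s_N(t)$ be the singular values of $\Theta+B_t$. We use the following standard facts (Bru, 1989; C\'epa and L\'epingle, 1997; Demni, 2009). For $t>0$ the $s_j$ are distinct and satisfy
\begin{equation}\label{sde}
ds_j=d\beta_j+\frac12\Big\{\frac{M-N}{s_j}+\sum_{k\ne j}\Big(\frac1{s_j-s_k}+\frac1{s_j+s_k}\Big)\Big\}dt ,
\end{equation}
where the $\beta_j$ are independent Brownian motions, and $s_N$ is reflected at $0$ if $M=N$. The drift is minus the gradient of a convex function, and the equation has a unique strong solution.

From any positive time on, two such processes $s$ and $\wt s$ can thus be driven by the same $\beta$. This coupling is familiar from \'Sniady (2002) and Bourgade, Erd\H os, Yau and Yin (2016). The difference $u=s-\wt s$ satisfies
\begin{equation}\label{diff}
2\dot u_j=-\frac{M-N}{s_j\wt s_j}u_j-\sum_{k\ne j}\{\gamma^-_{jk}(u_j-u_k)+\gamma^+_{jk}(u_j+u_k)\},\qquad
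\gamma^\pm_{jk}=\frac1{(s_j\pm s_k)(\wt s_j\pm\wt s_k)},
\end{equation}
apart from a reflection term, which only pushes $u_N$ toward $0$. Note that $\gamma^-_{jk}\ge\gamma^+_{jk}>0$. In particular
\begin{equation}\label{energy}
d|u|^2\le-\mathcal D\,dt,\qquad\mathcal D=\sum_{j<k}\gamma^-_{jk}(u_j-u_k)^2 .
\end{equation}

\begin{lemma}\label{gaps}
(a) If $\rank\Theta<k<N$, then $\PP\{s_k(1)-s_{k+1}(1)>x\}\le e^{-x^2/4}$ for all $x>0$.

(b) For every $\Theta$ and $k$, $d_k(\Theta+B_1)$ is stochastically larger than $d_k(B_1)$.
\end{lemma}

\begin{proof}
(a) The gap $Z=s_k-s_{k+1}$ starts at $0$. In (\ref{sde}), the repulsion between $s_k$ and $s_{k+1}$ contributes $1/Z$ to its drift. The terms $1/(s_k+s_{k+1})$ cancel, and every other contribution is nonpositive. Since $1/Z$ is decreasing in $Z$, comparison on $[\eps,1]$ bounds $Z/\sqrt2$ by a two-dimensional Bessel process started at $Z(\eps)/\sqrt2$. Let $\eps\to0$.

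(b) This is the comparison argument of \'Sniady (2002). Let $\wt s$ start from $0$, couple from time $\eps$ on, and put $v_j=\min(u_j,0)$. By (\ref{diff}), the pair $j<k$ contributes
\[
-(\gamma^-_{jk}-\gamma^+_{jk})(v_j-v_k)(u_j-u_k)-2\gamma^+_{jk}(v_j^2+v_k^2)\le0
\]
to the derivative of $|v|^2$. Thus $|v(1)|\le|v(\eps)|$, which tends to zero in probability as $\eps\to0$.
\end{proof}

Now let $g,\Psi,\Phi_t$ be built from $\mu_A$, and put
\[
x_j(t)=\frac{s_j^2-(M-N)t}{\sqrt{NM}},\qquad y_j(t)=\frac{s_j^2}M=\xi_t(x_j),\qquad G_t(\zeta)=\frac1N\sum_j\frac1{\zeta-x_j(t)} .
\]
Then $x_j(0)=a_j$, and $x_j(1)$ and $G_1$ are the quantities $x_j$ and $G$ of the main text. We need estimates that are uniform in the aspect ratio and in the size of the signal. We obtain them by the method of characteristics, as in von Soosten and Warzel (2019) and Huang and Landon (2019).

\begin{lemma}\label{char}
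There is a universal constant $K$ such that the following hold for all $\Theta$ and $t\in[0,1]$.

(a) If $\zeta\in\CC^+$ and $L=2+|\zeta|+1/\im\zeta$, then $\EE|G_t(\zeta)-G_t^\circ(\zeta)|^2\le L^KN^{-2}$.

(b) Let $w\in\RR$ and $L\ge2$ satisfy $|w|\le L$, $\min_j|w-a_j|\ge1/L$ and $1-t\Psi(w)\ge1/L$. With probability at least $1-L^KN^{-1/2}$, we have $x_j(t)>\Phi_t(w)-1/L$ whenever $a_j>w$, and $x_j(t)<\Phi_t(w)+1/L$ whenever $a_j<w$.
\end{lemma}

\begin{proof}
We write $v\in[0,t]$ for the running time and $C$ for universal constants. By (\ref{sde}),
\[
dx_j=2\sqrt{y_j/N}\,d\beta_j+\frac1N\Big\{c+\sum_{k\ne j}\frac{2y_j}{x_j-x_k}\Big\}dv .
\]
Apply It\^o's formula, use $y_j=\xi_v(\zeta)-c(\zeta-x_j)$, and symmetrize the double sum. This gives
\begin{equation}\label{spde}
dG_v=-\partial_\zeta(\xi_vG_v^2)\,dv+\frac2{N^2}\sum_j\frac{y_j\,dv}{(\zeta-x_j)^3}+\frac2{N^{3/2}}\sum_j\frac{\sqrt{y_j}\,d\beta_j}{(\zeta-x_j)^2}.
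\end{equation}

We prove (b) first. Let $\zeta_v$ solve $\dot\zeta_v=2\xi_v(\zeta_v)G_v(\zeta_v)$ with $\zeta_0=w$, and let $J_v=(\zeta,G_v,G_v',G_v'',G_v''')$, evaluated at $\zeta_v$. Differentiate (\ref{spde}) up to three times in $\zeta$. In each equation, the motion of $\zeta_v$ cancels the highest derivative. Hence
\[
dJ_v=F_v(J_v)\,dv+d\mathcal E_v ,
\]
where $F$ is a polynomial vector field and $\mathcal E$ collects the last two terms of (\ref{spde}) and their derivatives.

The flow $\mathcal S_v$ of $F$ is explicit. For any analytic germ $g$, the pair $\zeta=\Phi_v(w)$, $G=g/(1+cvg)$ solves the characteristic equations $\dot\zeta=2\xi_vG$, $\dot G=-cG^2$. The derivatives of $G$ follow by the chain rule. Thus $\mathcal S_v$ is a rational function of $(w,g,g',g'',g''')$ whose denominators are powers of $1+cvg$ and $\Phi_v'$. By (\ref{inverse}), its inverse is rational, with denominators that are powers of $1-cvG$ and $dw/d\zeta$. Along the trajectory $\mathcal S_v(J_0)$, $v\le t$, these four quantities have modulus between $L^{-C}$ and $L^C$, by Lemma \ref{phi}. So there is a tube of radius $L^{-C}\le1/L$ around the trajectory on which the first two derivatives of $\mathcal S_v^{-1}$ are at most $L^C$, and on which $|J-\mathcal S_v(J_0)|\le L^C|\mathcal S_v^{-1}(J)-J_0|$.

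Stop $J_v$ when it leaves the tube. Until then $\sum_j(\zeta_v-x_j)^{-4}=N|G_v'''|/6\le L^CN$. In particular no $x_j$ meets $\zeta_v$, and
\[
\sum_j|\zeta_v-x_j|^{-k}\le L^CN^{\max(1,k/4)}\quad(1\le k\le10),\qquad y_j\le|\zeta_v-x_j|+L^C .
\]
The drift of $\mathcal E$ is therefore at most $L^CN^{-2+6/4}$, and its quadratic variation is at most $L^CN^{-3+10/4}$. In It\^o's formula for $\mathcal S_v^{-1}(J_v)$ the terms from $F$ cancel against the time derivative. Doob's inequality now gives $\EE\sup_v|J_v-\mathcal S_v(J_0)|^2\le L^CN^{-1/2}$, with the supremum taken up to the stopping time. The exit probability is thus at most $L^KN^{-1/2}$. If there is no exit, no $x_j$ has crossed $\zeta_v$, and $|\zeta_t-\Phi_t(w)|<1/L$. This proves (b).

For (a), start at $w=W_t(\zeta)$ and keep only the coordinates $(\zeta,G)$, which form a closed system. The bounds along the trajectory now come from (\ref{Wbound}). By (\ref{imphi}), $\im\Phi_v(w)$ decreases in $v\le t$, so $\im\zeta_v\ge\frac12\im\zeta$ in a tube of radius $L^{-C}$. There the drift of $\mathcal E$ is at most $L^C/N$ and its quadratic variation is at most $L^C/N^2$. The mean squared deviation up to the stopping time and the exit probability are then both at most $L^C/N^2$. Finally, $G_t$ is $L^C$-Lipschitz near $\zeta$, and $|G_t(\zeta)|+|G_t^\circ(\zeta)|\le L^C$ always.
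\end{proof}

\section{Proof of Proposition \ref{contig}}

We show that the two processes can be coupled so that $|s(T)-\wt s(T)|=O_P(1)$ for some fixed $T<1$. Objects without a tilde are built from $\mu_N$, and those with a tilde from $\wt\mu_N$. Throughout, $N$ is large, and constants do not depend on $N$ or $t$.

\medskip\noindent{\it Step 1: the bands of the spectrum.}
Fix a compact neighborhood $\K'\subset\Omega_\mu$ of $\K$. On $\RR\setminus\J$ the function $\Psi_\mu$ is smooth and semialgebraic, so it has finitely many critical values. Choose $1/2<T_0<T<1$ such that $T_0\Psi_\mu>1$ on $\K'$ and $[1/T,1/T_0]$ contains no critical value. From now on $t\in[T_0,T]$.

By Lemma \ref{psi}(a), $t\Psi>1$ on $\K'$. Away from $\J$, $\Psi\to\Psi_\mu$ with all derivatives, and $\Psi$ is uniformly small near infinity. Hence the complement in $\RR$ of $F_t=\{w\in\RR:t\Psi(w)\le1\}$ consists of a fixed number of intervals $(w_-,w_+)$. Their endpoints converge uniformly in $t$, and $|\Psi'|\gtrsim1$ wherever $t\Psi$ is close to $1$.

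By Lemma \ref{psi}(b), in the variable $\sqrt w$ the set $D_t$ is the part of the first quadrant above the graph of a continuous function of compact support. It is thus a Jordan domain on the sphere, with $F_t\subset\partial D_t$. By Lemma \ref{phi} and Carath\'eodory's theorem, $\Phi_t$ is strictly increasing on $F_t$. The same holds for the limit $\mu$. Consequently the intervals $[\Phi_t(w_-),\Phi_t(w_+)]$, which we call bands, are bounded, have length $\gtrsim1$, and meet $\Phi_t(F_t)$ only in their endpoints. By assumption (a), $a_j$ and $\wt a_j$ lie in the same interval $(w_-,w_+)$. We call the corresponding band the band of $j$.

Let $\zeta=x+i\eta$, with $0<\eta\le1$ and $x$ in a band at distance $\ell(x)$ from its ends. We claim that
\begin{equation}\label{sqrt}
-\im\{\xi_t(\zeta)G_t^\circ(\zeta)\}\gtrsim\sqrt{\ell(x)} .
\end{equation}
The point $W_t(\zeta)=w+iv$ is bounded and lies outside $\K'$. Since $0\in\K$, we have $I_2\gtrsim1$ there. By (\ref{inverse}) and (\ref{imphi}), the left side of (\ref{sqrt}) equals $v\{cI_1(1-ctI_1)+tI_2^2\}\gtrsim v$. It suffices to show that $\ell(x)\lesssim v^2$ when $v$ is small. Near this point $\Psi$ and $\re\Phi_t$ are smooth, and they are even in $v$. So $t\Psi(w)\le1+O(v^2)$ and $x=\Phi_t(w)+O(v^2)$. The first relation places $w$ within $O(v^2)$ of $F_t$. The second then places $x$ within $O(v^2)$ of $\Phi_t(F_t)$, which proves the claim.

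\medskip\noindent{\it Step 2: linear statistics.}
Let $\zeta\in\CC^+$ be bounded, $\eta=\im\zeta$ and $w=W_t(\zeta)$. By assumption (b), $|\wt\Phi_v(w)-\Phi_v(w)|\le C/N$ for all $v\le t$. If $\eta\ge2C/N$, then $\im\wt\Phi_v(w)>0$ for all $v\le t$, so $w\in\wt D_t$ by (\ref{imphi}). Thus $\wt G_t^\circ$ takes the value $\wt g(w)/\{1+ct\wt g(w)\}$ at a point within $C/N$ of $\zeta$. With (\ref{Wbound}) and Cauchy's estimate we obtain, for a suitable $K$,
\[
|G_t^\circ(\zeta)-\wt G_t^\circ(\zeta)|\lesssim\eta^{-K}/N .
\]
For smaller $\eta$ this is trivial, since both terms are $O(\eta^{-2})$.

Fix an interval $\mathcal I$ containing the unit neighborhood of all bands. By Lemma \ref{char}(a), for a large enough integer $K$, the variable
\[
\Xi_t=N\iint_{\mathcal I\times(0,1)}\eta^K\big(|G_t-G_t^\circ|+|\wt G_t-G_t^\circ|\big)(x+i\eta)\,dx\,d\eta
\]
satisfies $\EE\Xi_t\lesssim1$. Let $f$ be smooth and supported in $\mathcal I$, and let $\|f\|$ be its $C^{K+1}$ norm. Let $h$ be analytic in $\CC^+$ and $O(\eta^{-2})$ near $\mathcal I$. Green's formula, applied to $\sum_{k\le K}f^{(k)}(x)(i\eta)^k/k!$ with a cutoff in $\eta$, gives the Helffer--Sj\"ostrand bound
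\[
\Big|\lim_{\eta\downarrow0}\int f(x)h(x+i\eta)\,dx\Big|\lesssim\|f\|\iint_{\mathcal I\times(0,1)}\eta^K|h| .
\]
Take $h=G_t-\wt G_t$, and then $h=\xi_t(G_t-G_t^\circ)$ together with (\ref{sqrt}). We find
\begin{align}
\Big|\sum_j\{f(x_j)-f(\wt x_j)\}\Big|&\lesssim\|f\|\,\Xi_t,\label{lin}\\
\sum_jy_jf(x_j)&\ge C^{-1}N\int f\sqrt\ell-C\|f\|\,\Xi_t,\label{mass}
\end{align}
the second for $f\ge0$ supported in a band.

\medskip\noindent{\it Step 3: good times.}
Drive $s$ and $\wt s$ by the same $\beta$ on $[T_0,T]$. Fix a large $\Lambda$, and let $\delta_0=N^{-\gamma}$ with $\gamma>0$ small in terms of $K$. Call $t$ good if $\Xi_t\le\Lambda$ and, for every $j$, both $x_j(t)$ and $\wt x_j(t)$ lie within $\delta_0$ of the band of $j$.

The second requirement holds with probability $1-o(1)$, uniformly in $t$. To see this, apply Lemma \ref{char}(b) with $L\asymp1/\delta_0$ at the points $w_\pm\pm\delta_0/C$, where $1-t\Psi\gtrsim\delta_0$. The lemma applies to both systems. Indeed, for real $w$ we have $I_0=-g'$ and $I_1=-(wg)'$, so $\wt\Psi-\Psi$ and $\wt\Phi_t-\Phi_t$ are $O(1/N)$ at these points. By Fubini's theorem and Markov's inequality, the good times fill at least half of $[T_0,T]$, except on an event of probability at most $C/\Lambda+o(1)$.

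In the rest of this step and in Step 4, $t$ is good and constants may depend on $\Lambda$. A bump function in (\ref{mass}) shows that
\begin{equation}\label{thick}
\sum_{j:\,x_j\in I}y_j\gtrsim N|I|^{3/2}\qquad\text{for every subinterval $I$ of a band with }|I|\ge\delta_0 .
\end{equation}
Since the $y_j$ are bounded, the number of $x_j$ in $I$ obeys the same bound. We deduce that
\begin{equation}\label{close}
|x_j-\wt x_j|\le3\delta_0\qquad\text{for all }j .
\end{equation}
Suppose that $x_j>\wt x_j+3\delta_0$. Then $I=[\wt x_j+\delta_0,\wt x_j+2\delta_0]$ lies in the band of $j$. Let $f$ rise smoothly from $0$ to $1$ on $[\wt x_j,\wt x_j+\delta_0]$, and cut it off beyond all the bands. Then $\sum_kf(x_k)\ge j+\#\{k:x_k\in I\}$, while $\sum_kf(\wt x_k)<j$. By (\ref{lin}), $N\delta_0^{3/2}\lesssim\delta_0^{-K-1}$, which is false. The opposite case is the same, since (\ref{mass}) and (\ref{thick}) hold for the second system too.

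\medskip\noindent{\it Step 4: a Nash inequality.}
Let $10\delta_0\le\delta\le\delta_1$, where $\delta_1$ is a small constant. We show that
\begin{equation}\label{nash}
|u|^2\lesssim\delta^{1/2}\,\mathcal D+\delta^{-2K-5}.
\end{equation}
Fix $i$. Choose $b$ with $|b-x_i|\le8\delta$ such that $[b-3\delta,b+4\delta]$ lies in the band of $i$. Let $f$ vanish to the left of $b$, with $0\le f'\le1$, $f'=1$ on $[b+\delta,b+2\delta]$ and $f'=0$ off $[b,b+3\delta]$. Cut it off beyond all the bands, so that $\|f\|\lesssim\delta^{-K-1}$. Let $\varphi_j\in[0,1]$ be the mean of $f'$ between $x_j$ and $\wt x_j$. Put $n_0=\sum_j\varphi_j$ and $h_j=\sqrt{y_j}+\sqrt{\wt y_j}$. Since $x_j-\wt x_j=h_ju_j/\sqrt N$,
\begin{equation}\label{avg}
u_i\sum_j\varphi_jh_j=\sum_j\varphi_jh_j(u_i-u_j)+\sqrt N\sum_j\{f(x_j)-f(\wt x_j)\}.
\end{equation}

If $\varphi_j>0$, then $x_j,\wt x_j\in[b-\delta,b+4\delta]$ by (\ref{close}). The increasing affine function $\xi_t$ is nonnegative at $b-2\delta$, because $[b-3\delta,b-2\delta]$ contains some $x_k$. So $y_j,\wt y_j\in[y,6y]$ for these $j$, where $y=\xi_t(b-\delta)$. Also $\varphi_j=1$ when $x_j\in[b+1.3\delta,b+1.7\delta]$, so (\ref{thick}) gives
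\[
yn_0\gtrsim N\delta^{3/2}.
\]
For $\varphi_j>0$ we have $|s_i-s_j|=\sqrt N|x_i-x_j|/(\sqrt{y_i}+\sqrt{y_j})\lesssim\delta\sqrt{N/y}$, and likewise for $\wt s$. Hence $y\lesssim N\delta^2\gamma^-_{ij}$ if $j\ne i$. Now square (\ref{avg}), and use $\sum_j\varphi_jh_j\ge n_0\sqrt y$, the Cauchy--Schwarz inequality and (\ref{lin}):
\[
u_i^2\lesssim\frac1{yn_0}\sum_{j:\,\varphi_j>0}y\,(u_i-u_j)^2+\frac{Ny\,\delta^{-2K-2}}{(yn_0)^2}
\lesssim\delta^{1/2}\sum_{j\ne i}\gamma^-_{ij}(u_i-u_j)^2+\frac{\delta^{-2K-5}}N .
\]
Summing over $i$ proves (\ref{nash}).

\medskip\noindent{\it Step 5: conclusion.}
Put $Z(t)=|u(t)|^2$. At a good time the $x_j$ and $\wt x_j$ are bounded, so $|u_j|\lesssim\sqrt N$. Indeed, if $M/N$ is bounded then $s_j,\wt s_j\lesssim\sqrt N$, and if $M/N$ is large then $h_j\gtrsim1$. Thus $Z\lesssim N^2$.

Let $\gamma'=\min\{\gamma/3,\,1/(4K+10)\}$. If $Z$ exceeds a large constant $C_1$, then $\delta=Z^{-\gamma'}$ is admissible in (\ref{nash}), and the last term there is at most $Z^{1/2}$. It follows that $\mathcal D\gtrsim Z^{1+\gamma'/2}$. By (\ref{energy}), $Z$ never increases. So either $Z(T)\le C_1$, or $Z^{-\gamma'/2}$ increases at a rate $\gtrsim1$ at all good times. If the good times fill half of $[T_0,T]$, then in both cases $Z(T)\le C_\Lambda$, a constant depending on $\Lambda$ but not on $N$.

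By orthogonal invariance, given $s(T)$, the vector $s(1)$ is distributed as the singular values of $\operatorname{diag}(s(T))+\sqrt{1-T}\,B_1$, and likewise for $\wt s$. The likelihood ratio between these two Gaussian matrices has second moment $\exp\{Z(T)/(1-T)\}$. For every measurable $\psi$ with values in $[0,1]$, the Cauchy--Schwarz inequality gives
\[
\EE\psi(\wt s(1))\le\frac C\Lambda+o(1)+\exp\Big\{\frac{C_\Lambda}{2(1-T)}\Big\}\{\EE\psi(s(1))\}^{1/2},
\]
where $C$ does not depend on $\Lambda$. The same holds with $s$ and $\wt s$ exchanged. Since $\Lambda$ is arbitrary, the two laws are mutually contiguous. \qed

\end{document}
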